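\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape\center}{\thesubsection}{1em}{}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tub}{\mathrm{Tub}}
\newcommand{\od}{\operatorname{od}}
\newcommand{\rt}{\operatorname{rt}}

\begin{document}
\title{\textbf{\normalsize TUBINGS, FLOWS, AND DYSON--SCHWINGER EQUATIONS}}
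\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats that propagator-type Dyson--Schwinger equations are solved by sums over binary tubings of rooted trees. We regard the generating series of tubings as a vector field and check that its flow satisfies the equation. The proof uses the product rule, the chain rule and one induction, and needs no Hopf algebras. It also covers systems, and gives the contribution of each individual tree.
\end{abstract}

\section{Introduction}

The Green functions of a quantum field theory are determined recursively by Dyson--Schwinger equations. For a propagator whose corrections are inserted in a single place, the equation can be written as
\begin{equation}\label{dse}
 G(x,L) = 1 + \sum_{k\geq 1}x^k\, G(x,\partial_\rho)^{1+sk}\,(e^{L\rho}-1)F_k(\rho)\Big|_{\rho=0},
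 \qquad F_k(\rho)=\sum_{j\ge0}c_{j,k}\,\rho^{j-1}.
\end{equation}
Here $x$ is the coupling, $L$ is a logarithmic scale, $s$ is a parameter, and $F_k$ is the Mellin transform of the $k$-loop kernel.

Series solutions indexed by connected chord diagrams were found by Marie and Yeats \cite{MY} for one kernel and $s=-2$, and by Hihn and Yeats \cite{HY} for negative integers $s$. Nabergall \cite{N} simplified and generalized the one-kernel result by decomposing a diagram into shuffled subdiagrams. Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{BCENOY} then solved \eqref{dse} for all $s$ by a sum over binary tubings of rooted trees. Their result is Theorem~\ref{thm main} below.

The proof in \cite{BCENOY} first solves an auxiliary equation in the Connes--Kreimer Hopf algebra. It then maps the solution to polynomials in $L$ by the universal property of that algebra, and identifies this map through a series of lemmas on Hochschild 1-cocycles, infinitesimal characters and convolution exponentials. The later treatment by Olson-Harris and Yeats \cite{OHY}, which allows several insertion places, follows the same two-step Hopf algebraic plan.

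In this paper we prove the theorem without either step. The idea is as follows. With $G=1+Y$ and $f_k(y)=x^k(1+y)^{1+sk}$, the $L$-derivative of \eqref{dse} is
\[
 \partial_L Y=\sum_{k,j}c_{j,k}\,\partial_L^{\,j} f_k(Y).
\]
We make the initial value of $Y$ a variable $y$, and look for a solution which is the flow of a vector field $D=\Gamma(y)\partial_y$. Along such a flow $\partial_L$ acts as $D$, so all that we need is
\[
 \Gamma=\sum_{k,j}c_{j,k}\,D^jf_k .
\]
Since differentiation grafts one tree onto another, this is exactly the recursion satisfied by the generating series of tubings.

The tools are classical. The link between differentiation and grafting is due to Cayley \cite{Cay}, and the expansion of a function along a flow is the Lie series \cite{Gro}. Replacing an equation by a first order one whose flow satisfies it is the method of modified equations from numerical analysis, see \cite{Hai,HLW}. On the combinatorial side, the closest earlier argument is that of Borinsky, Dunne and Yeats \cite{BDY}. They split the outermost tube, as we do, to obtain differential equations for series of tubings when $s=-2$ and $F_1$ is the reciprocal of a polynomial, but they take Theorem~\ref{thm main} as given. The corresponding splitting of chord diagrams is used in \cite{MY}. What we add is the observation that, once the initial value is left free, this splitting and the chain rule prove the whole theorem.

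Section~\ref{sec definitions} contains the definitions and the statement. The proof is in Section~\ref{sec single} and quotes no outside result. In Section~\ref{sec systems} we show that the same argument yields the two refinements given in \cite{BCENOY}, for systems and for individual trees. We conclude in Section~\ref{sec conclusion}.

\section{Definitions and notation}\label{sec definitions}

Throughout, $K$ is a commutative $\mathbb Q$-algebra containing $s$ and the $c_{j,k}$. For instance, $K$ may be $\mathbb R$, or these quantities may be indeterminates.

\subsection{Rooted trees and binary tubings}

All our trees are finite, nonempty, rooted and \emph{weighted}: each vertex $v$ has a weight $w(v)\in\mathbb Z_{\ge1}$. We write $V(t)$ for the vertex set of $t$, $\rt(t)$ for the root, $w(t)$ for the sum of the weights, and $\od(v)$ for the number of children of $v$. The group of automorphisms preserving the root and the weights is $\Aut(t)$. A tree is \emph{plane} if the children of each vertex are linearly ordered. An \emph{insertion place} of a plane tree is a vertex $v$ together with one of the $\od(v)+1$ positions at which a new child of $v$ can be put. Sums over trees are taken up to isomorphism.

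The next two definitions are those of \cite{BCENOY}. We make the nesting of tubes, which is noted there after the definition, part of the definition.

\begin{definition}
A \emph{tube} of a tree $t$ is a nonempty connected set of vertices, and its \emph{root} is its vertex nearest to $\rt(t)$. A \emph{(binary) tubing} of $t$ is a set $\tau$ of tubes, any two of them nested or disjoint, such that $V(t)\in\tau$ and every tube of $\tau$ with more than one vertex is the disjoint union of two tubes of $\tau$. The set of tubings of $t$ is $\Tub(t)$.
\end{definition}

\begin{definition}
For $\tau\in\Tub(t)$, let $b(v,\tau)\geq 1$ be the number of tubes of $\tau$ with root $v$, and put $b(\tau)=b(\rt(t),\tau)$. The \emph{Mellin monomial} of $\tau$, without and with the factor for the root, is
\[
 c(\tau)=\prod_{v\ne\rt(t)}c_{b(v,\tau)-1,\,w(v)},
 \qquad
 \hat c(\tau)=\prod_{v\in V(t)}c_{b(v,\tau)-1,\,w(v)} .
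\]
\end{definition}

A \emph{tubed plane tree} is a pair $(t,\tau)$ with $t$ plane and $\tau\in\Tub(t)$. The only fact we need about these is their recursive description, which is also the starting point of \cite{BCENOY}.

\begin{lemma}\label{lem split}
Every tubed plane tree $(t,\tau)$ with at least two vertices arises exactly once as follows. Choose tubed plane trees $(t',\tau')$ and $(t'',\tau'')$, attach the root of $t'$ at an insertion place of $t''$ to form $t$, and put $\tau=\tau'\cup\tau''\cup\{V(t)\}$. Moreover,
\begin{equation}\label{eq split}
 \rt(t)=\rt(t''),\qquad b(\tau)=b(\tau'')+1,\qquad c(\tau)=\hat c(\tau')\,c(\tau'').
\end{equation}
\end{lemma}

\begin{proof}
The construction gives a tubing. Conversely, given $\tau$, split $V(t)$ into two tubes of $\tau$. A tube of $\tau$ meeting both parts is nested with both, and so equals $V(t)$. Hence the splitting is unique, and the remaining tubes form tubings of the two parts. The part containing $\rt(t)$ is $t''$, and the unique edge between the parts determines the insertion place. The one new tube $V(t)$ has root $\rt(t'')$, which gives \eqref{eq split}.
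\end{proof}

Write $(a)_m=a(a-1)\cdots(a-m+1)$. We can now state the main theorem.

\begin{theorem}[{\cite[Theorem 2.12]{BCENOY}}]\label{thm main}
The Dyson--Schwinger equation \eqref{dse} has the following tubing expansion.
\begin{enumerate}
\item A tubing $\tau$ of a tree $t$ contributes
\[
 \phi_L(\tau)=c(\tau)\sum_{i=1}^{b(\tau)}c_{b(\tau)-i,\,w(\rt(t))}\frac{L^i}{i!}.
\]
\item The unique solution is the following sum over weighted rooted trees:
\[
 G(x,L)=1+\sum_t\frac{x^{w(t)}}{|\Aut(t)|}\Bigg(\prod_{v\in V(t)}(1+sw(v))_{\od(v)}\Bigg)\sum_{\tau\in\Tub(t)}\phi_L(\tau).
\]
\item The anomalous dimension $\gamma(x)=[L^1]G(x,L)$ is
\[
 \gamma(x)=\sum_t\frac{x^{w(t)}}{|\Aut(t)|}\Bigg(\prod_{v\in V(t)}(1+sw(v))_{\od(v)}\Bigg)\sum_{\tau\in\Tub(t)}\hat c(\tau).
\]
\end{enumerate}
\end{theorem}

The constant term $1$ in point 2 is left implicit in \cite{BCENOY}.

\begin{example}
Take the path on three vertices, rooted at an end, with weights $k,l,m$ starting from the root. It has two tubings, according to which edge forms a tube of size two. Their values of $b(v,\tau)$ are $3,1,1$ and $2,2,1$, and they contribute
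\[
 c_{0,l}\,c_{0,m}\Big(c_{2,k}L+c_{1,k}\frac{L^2}{2}+c_{0,k}\frac{L^3}{6}\Big)
 \qquad\text{and}\qquad
 c_{1,l}\,c_{0,m}\Big(c_{1,k}L+c_{0,k}\frac{L^2}{2}\Big).
\]
\end{example}

\subsection{Formal set up}

Let $\Lambda_k$ be the linear operator $p(L)\mapsto p(\partial_\rho)(e^{L\rho}-1)F_k(\rho)|_{\rho=0}$ on $K[L]$. Since $\partial_\rho^n/n!$ at $\rho=0$ extracts the coefficient of $\rho^n$,
\begin{equation}\label{eq Lambda}
 \Lambda_k\,\frac{L^n}{n!}=\sum_{i=1}^{n+1}c_{n+1-i,\,k}\,\frac{L^i}{i!}.
\end{equation}
We let $\Lambda_k$ act coefficientwise on power series over $K[L]$. Then \eqref{dse} is the equation
\begin{equation}\label{dse Lambda}
 G=1+\sum_{k\ge1}\Lambda_k\big(x^kG^{1+sk}\big)
\end{equation}
for $G\in1+xK[L][[x]]$, with powers of $G$ defined by the binomial series. The coefficient of $x^n$ on the right involves only lower coefficients of $G$, so there is exactly one solution.

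\section{The tubing flow}

\subsection{Single-equation case}\label{sec single}

We work in $K[L][[x,y]]$, where $y$ is a new variable. For each $k\ge1$ fix a series $f_k(y)\in x^kK[[y]]$. We will eventually take $f_k=x^k(1+y)^{1+sk}$, but this form plays no role in the argument. For a plane tree $t$ put
\[
 A(t)=\prod_{v\in V(t)}\frac{\partial_y^{\od(v)}f_{w(v)}}{\od(v)!}.
\]
Summing over all tubed plane trees, define
\[
 \Gamma=\sum_{(t,\tau)}\hat c(\tau)A(t),\qquad
 D=\Gamma\,\partial_y,\qquad
 Y=\sum_{i\ge0}\frac{L^i}{i!}\,D^iy .
\]
Note that $x^{w(t)}$ divides $A(t)$, and hence $D$ raises the order in $x$ by at least one. So in these sums, and in all those below, only finitely many terms contribute to each power of $x$. Also $Y-y$ is divisible by $x$, so $f_k(Y)$ is defined.

\begin{proposition}\label{prop flow}
We have
\[
 Y-y\;=\;\sum_{k\ge1}\Lambda_k f_k(Y)\;=\;\sum_{(t,\tau)}A(t)\,\phi_L(\tau).
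\]
\end{proposition}

The proof compares two interpretations of the series $D^nf_k$. The first comes from the product rule and the second from the chain rule.

\begin{lemma}\label{lem product}
For $k\geq1$ and $n\ge0$,
\[
 D^nf_k=\sum_{\substack{(t,\tau)\\ w(\rt(t))=k,\ b(\tau)=n+1}}c(\tau)A(t).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lem split}, only a one-vertex tree has $b(\tau)=1$, so the case $n=0$ holds. For the step, observe that
\[
 \partial_y\,\frac{\partial_y^mf}{m!}=(m+1)\,\frac{\partial_y^{m+1}f}{(m+1)!},
\]
and that a vertex with $m$ children has $m+1$ insertion places. The product rule therefore gives
\begin{equation}\label{eq graft}
 A(t')\,\partial_yA(t'')=\sum A(t),
\end{equation}
with one term for each insertion place of $t''$, where $t$ is the result of attaching $t'$ there. Applying $D$ to the formula for $n$, we get
\[
 D^{n+1}f_k=\sum_{(t',\tau')}\ \sum_{\substack{(t'',\tau'')\\ w(\rt(t''))=k,\ b(\tau'')=n+1}}\hat c(\tau')\,c(\tau'')\,A(t')\,\partial_yA(t'').
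\]
By \eqref{eq graft} and Lemma~\ref{lem split}, this is the formula for $n+1$.
\end{proof}

On the tubings counted by $D^jf_k$ we have $\hat c(\tau)=c_{j,k}\,c(\tau)$. Thus Lemma~\ref{lem product} gives
\begin{equation}\label{eq Gamma}
 Dy=\Gamma=\sum_{k\ge1}\sum_{j\ge0}c_{j,k}\,D^jf_k .
\end{equation}

\begin{lemma}\label{lem chain}
For $k\ge1$, we have $\displaystyle f_k(Y)=\sum_{n\ge0}\frac{L^n}{n!}\,D^nf_k$.
\end{lemma}

\begin{proof}
By the definition of $Y$ we have $\partial_LY=DY$. The chain rule gives
\[
 \partial_L\big(f_k(Y)\big)=f_k'(Y)\,\partial_LY=f_k'(Y)\,DY=D\big(f_k(Y)\big).
\]
So the coefficient of $L^{n+1}/(n+1)!$ in $f_k(Y)$ is $D$ applied to the coefficient of $L^n/n!$. The coefficient of $L^0$ is $f_k(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop flow}]
By Lemma~\ref{lem chain} and \eqref{eq Lambda},
\[
 \sum_{k\ge1}\Lambda_kf_k(Y)=\sum_{k\ge1}\sum_{n\ge0}(D^nf_k)\sum_{i=1}^{n+1}c_{n+1-i,\,k}\,\frac{L^i}{i!}.
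\]
By Lemma~\ref{lem product}, the right side is $\sum_{(t,\tau)}A(t)\phi_L(\tau)$. On the other hand, putting $j=n+1-i$ and using \eqref{eq Gamma}, it is
\[
 \sum_{i\ge1}\frac{L^i}{i!}\,D^{i-1}\sum_{k\ge1}\sum_{j\ge0}c_{j,k}\,D^jf_k
 =\sum_{i\ge1}\frac{L^i}{i!}\,D^iy=Y-y. \qedhere
\]
\end{proof}

It remains to specialize.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Take $f_k=x^k(1+y)^{1+sk}$ in Proposition~\ref{prop flow} and set $y=0$. The first equality says that $G=1+Y|_{y=0}$ solves \eqref{dse Lambda}. The second then says that
\[
 G=1+\sum_{t\text{ plane}}x^{w(t)}\Bigg(\prod_{v\in V(t)}\frac{(1+sw(v))_{\od(v)}}{\od(v)!}\Bigg)\sum_{\tau\in\Tub(t)}\phi_L(\tau).
\]
The summand does not depend on the plane structure. For a rooted tree $t$, the group $\Aut(t)$ acts freely on the $\prod_v\od(v)!$ ways of ordering the children of all vertices, and the orbits are the plane trees with underlying tree $t$. There are thus $\prod_v\od(v)!/|\Aut(t)|$ of them, which proves points 1 and 2. Point 3 follows because $[L^1]\phi_L(\tau)=\hat c(\tau)$.
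\end{proof}

This completes the proof of the main theorem. The next two remarks relate it to known equations.

\begin{remark}
Let $f_k=x^k(1+y)^{1+sk}$ and $z=x(1+y)^s$. Since $\sum_v\od(v)=|V(t)|-1$, each $A(t)$ is a constant multiple of $(1+y)z^{w(t)}$. Hence $\Gamma=(1+y)\gamma(z)$ and $1+Y=(1+y)G(z,L)$. On a series $(1+y)h(z)$, the operator $D$ replaces $h$ by $\gamma(z)(1+sz\partial_z)h$. At $y=0$, the identities $\partial_LY=DY$ and \eqref{eq Gamma} therefore become
\[
 \partial_LG=\gamma(x)(1+sx\partial_x)\,G,
 \qquad
 \gamma(x)=\sum_{k,j}c_{j,k}\,\big(\gamma(x)(1+sx\partial_x)\big)^jx^k .
\]
The first is the renormalization group equation. For one kernel, the second is a form of the pseudo-differential equation for the anomalous dimension recalled in \cite[Section 2.4]{BCENOY}; see also \cite{OHY}. Here both are consequences of the proof.
\end{remark}

\begin{remark}
For a single kernel with $F_1(\rho)=1/(e^\rho-1)$, equation \eqref{eq Gamma} reads $\Gamma=\sum_j\frac{B_j}{j!}D^jf_1$, where the $B_j$ are the Bernoulli numbers. This is the recursion for the pre-Lie Magnus expansion \cite{EM}, that is, for the modified vector field of Euler's method. Other kinds of nested tubings were used by Mencattini and Quesney \cite{MQ} to expand its post-Lie version.
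\end{remark}

\subsection{Systems and individual trees}\label{sec systems}

For a system we use one variable $y_a$ for each equation, with $a$ in a finite set $I$. Suppose that for each $a\in I$ and $k\geq1$ we are given $f_{a,k}\in x^kK[[\mathbf y]]$ and $F_{a,k}=\sum_jc_{j,a,k}\rho^{j-1}$, with associated operator $\Lambda_{a,k}$. Each vertex $v$ now has a \emph{type} $\alpha(v)\in I$ as well as a weight. In $c(\tau)$, $\hat c(\tau)$ and $\phi_L(\tau)$, the index $w(v)$ is replaced by the pair $\alpha(v),w(v)$. Put
\[
 A(t)=\prod_{v\in V(t)}\frac{1}{\od(v)!}\Bigg(\prod_{u\text{ child of }v}\partial_{y_{\alpha(u)}}\Bigg)f_{\alpha(v),w(v)},
 \qquad
 \Gamma_a=\sum_{\substack{(t,\tau)\\ \alpha(\rt(t))=a}}\hat c(\tau)A(t),
\]
and let $D=\sum_a\Gamma_a\partial_{y_a}$ and $Y_a=\sum_{i\geq0}L^iD^iy_a/i!$.

\begin{proposition}\label{prop systems}
For each $a\in I$,
\[
 Y_a-y_a\;=\;\sum_{k\ge1}\Lambda_{a,k}f_{a,k}(\mathbf Y)\;=\sum_{\substack{(t,\tau)\\ \alpha(\rt(t))=a}}A(t)\,\phi_L(\tau).
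\]
\end{proposition}

\begin{proof}
The product rule gives \eqref{eq graft} with $\partial_{y_{\alpha(\rt(t'))}}$ in place of $\partial_y$, and this is the derivative that multiplies $A(t')$ in $D$. So the induction of Lemma~\ref{lem product} shows that $D^nf_{a,k}$ is the sum of $c(\tau)A(t)$ over the tubed plane trees with $b(\tau)=n+1$ whose root has type $a$ and weight $k$. Hence $Dy_a=\Gamma_a=\sum_{k,j}c_{j,a,k}D^jf_{a,k}$. Since $\partial_LY_e=DY_e$ for every $e\in I$, the chain rule in several variables gives Lemma~\ref{lem chain} for $f_{a,k}(\mathbf Y)$. The calculation proving Proposition~\ref{prop flow} now applies for each fixed $a$.
\end{proof}

The systems of \cite[Section 4.2]{BCENOY} are the case $f_{a,k}=x^k(1+y_a)\prod_{e\in I}(1+y_e)^{s_ek}$, with $G_a=1+Y_a|_{\mathbf y=0}$. Let $\od_e(v)$ be the number of children of $v$ of type $e$, and let $\Aut(t)$ preserve types. Passing from plane trees to rooted trees as before, we obtain \cite[Theorem 4.8]{BCENOY}:
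\[
 G_a=1+\sum_{\alpha(\rt(t))=a}\frac{x^{w(t)}}{|\Aut(t)|}
 \Bigg(\prod_{v\in V(t)}\prod_{e\in I}\big(\delta_{e,\alpha(v)}+s_ew(v)\big)_{\od_e(v)}\Bigg)
 \sum_{\tau\in\Tub(t)}\phi_L(\tau).
\]

Finally, the tubing expansion also holds one tree at a time \cite[Theorem 4.2]{BCENOY}, which is what ties it to individual Feynman graphs. The \emph{tree Feynman rules} are defined recursively by
\[
 \phi(t)=\Lambda_{w(\rt(t))}\big(\phi(t_1)\cdots\phi(t_m)\big),
\]
where $t_1,\dots,t_m$ are the subtrees at the children of the root. Here the weights serve only as labels for the operators, so any other decorations would do equally well.

\begin{corollary}
For every tree $t$, we have $\phi(t)=\sum_{\tau\in\Tub(t)}\phi_L(\tau)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop systems} with $I=V(t)$ and
\[
 F_{v,1}=F_{w(v)},\qquad f_{v,1}=x\prod_{u\text{ child of }v}y_u,\qquad F_{v,k}=f_{v,k}=0\quad(k>1),
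\]
and set $\mathbf y=0$. The first equality becomes $Y_v=x\Lambda_{w(v)}\big(\prod_{u\text{ child of }v}Y_u\big)$, so $Y_{\rt(t)}=x^{|V(t)|}\phi(t)$. In the sum over tubings, a plane tree has $A\ne0$ only if all its weights are $1$ and, at each vertex of type $v$, the types of the children are the children of $v$ in $t$, each occurring once. With root of type $\rt(t)$, these trees are the $\prod_v\od(v)!$ orderings of $t$ itself, and each has $A=x^{|V(t)|}/\prod_v\od(v)!$. So $Y_{\rt(t)}$ also equals $x^{|V(t)|}\sum_{\tau\in\Tub(t)}\phi_L(\tau)$.
\end{proof}

\section{Conclusion}\label{sec conclusion}

We have reproved the tubing expansion by showing that the solution of a Dyson--Schwinger equation is the flow of the generating series of tubings. In summary:
\begin{enumerate}
\item The series $D^nf_k$ counts the tubings whose root has weight $k$ and is the root of $n+1$ tubes (Lemma~\ref{lem product}). It is also the $n$th Taylor coefficient of $f_k$ along the flow (Lemma~\ref{lem chain}). The main theorem follows by comparing the two.
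\item The powers $G^{1+sk}$ can be replaced by arbitrary power series in $G-1$, so no value of $s$ needs separate treatment.
\item The formulas for systems and for individual trees follow from the same argument in several variables.
\end{enumerate}
We have not treated equations with several insertion places. It would be interesting to derive the expansions of \cite{OHY} for these from a flow as well.

\end{document}
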